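\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Riesz transforms and weights by reflection]{Riesz transforms on
manifolds and weights:\\ a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the weighted strong and weak type estimates of
Auscher and Martell for the Riesz transform on a manifold with doubling
volume and Gaussian upper bounds. They are reduced to the classical
maximal theorems by Schwarz reflection, the mean value inequality and a
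change of measure. No estimate for the gradient of the heat kernel is
needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Euclidean Riesz transforms are bounded on $L^p(w)$ when $w\in A_p$,
$1<p<\infty$, and map $L^1(w)$ to $L^{1,\infty}(w)$ when $w\in A_1$. The
usual proofs depend on the smoothness of their kernels. On a manifold
such smoothness is not available, and even the unweighted inequality can
fail for large $p$ (see \cite{CD,ACDH}). Auscher and Martell \cite{AM4}
showed that a weighted theory survives if the $A_p$ condition is coupled
with a reverse H\"older condition. The purpose of this note is to give a
direct proof of their theorem.

Throughout, $M$ is a connected, complete, non-compact Riemannian manifold
with distance $d$, volume $\mu$, gradient $\nabla$ and non-negative
Laplace--Beltrami operator $\Delta$. We assume that the open balls
$B(x,r)$ and the kernel $p_t(x,y)$ of $e^{-t\Delta}$ satisfy
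\begin{gather}
\mu(B(x,\lambda r))\le C\lambda^{D}\mu(B(x,r)),
\qquad x\in M,\ r>0,\ \lambda\ge1, \tag{$D$}\label{D}\\
p_t(x,y)\le \frac{C}{\mu(B(x,\sqrt t))}\,e^{-c\,d(x,y)^2/t},
\qquad x,y\in M,\ t>0. \tag{$G$}\label{G}
\end{gather}
These are the doubling volume property and the Gaussian upper bound. The
volume of $M$ is then infinite, and the Riesz transform
$\T=\nabla\Delta^{-1/2}$ is an isometry from $L^2(\mu)$ into the square
integrable vector fields, with
\begin{equation}\label{eq:local}
\T\Delta^{1/2}\zeta=\nabla\zeta,\qquad \zeta\in C_c^\infty(M).
\end{equation}
Norms of a vector field are those of its length, and $L_c^\infty$ denotes
the bounded functions with compact support. Consider the inequality
\begin{equation}
\|\T f\|_{L^q(\mu)}\le C\|f\|_{L^q(\mu)},\qquad f\in L_c^\infty,
\tag{$R_q$}
\end{equation}
and let $q_+\in[2,\infty]$ be the supremum of the $q\in(1,\infty)$ for
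which it is true.

Write $\av{g}_B=\mu(B)^{-1}\int_B|g|\,d\mu$ and
$\av{g}_{s,B}=\av{|g|^s}_B^{1/s}$, and let $p'$ be the exponent conjugate
to $p$. For $1<p,s<\infty$, the classes of weights $A_p$, $A_1$ and
$RH_s$ are defined respectively by requiring, for all balls $B$,
$$
\av{w}_B\av{w^{1-p'}}_B^{p-1}\le C,\qquad
\av{w}_B\le Cw\ \text{ a.e. on }B,\qquad
\av{w}_{s,B}\le C\av{w}_B .
$$
As usual $A_\infty=\bigcup_pA_p$, and $RH_1$ stands for $A_\infty$. For
$w\in A_\infty$ put $r_w=\inf\{p:w\in A_p\}$, $s_w=\sup\{s:w\in RH_s\}$
and
$$
\W_w(1,q_+)=\Big(r_w,\frac{q_+}{(s_w)'}\Big).
$$
This interval consists of the $p\in(1,q_+)$ such that
$w\in A_p\cap RH_{(q_+/p)'}$.

\begin{theor}[{\cite[Theorem 1.2]{AM4}}]\label{main}
Assume \eqref{D} and \eqref{G}, and let $w\in A_\infty$.
\begin{itemize}
\item[$(i)$] If $p\in\W_w(1,q_+)$, then
$\|\T f\|_{L^p(w)}\le C\|f\|_{L^p(w)}$ for all $f\in L_c^\infty$.
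\item[$(ii)$] If $w\in A_1\cap RH_{(q_+)'}$, then
$\|\T f\|_{L^{1,\infty}(w)}\le C\|f\|_{L^1(w)}$ for all
$f\in L_c^\infty$.
\end{itemize}
\end{theor}

The proof in \cite{AM4} has three components. Weighted $L^q$ bounds for
$\nabla_xp_t(x,y)$, obtained as in \cite{ACDH}, give off-diagonal
estimates for $\T(I-e^{-r^2\Delta})^m$. A two-parameter good-$\lambda$
theorem from \cite{AM1}, applied to the adjoint $\T^*$ following Bernicot
and Zhao \cite{BZ}, gives $(i)$. A second theorem from \cite{AM1}, based
on a Calder\'on--Zygmund decomposition, gives $(ii)$. A later route to
such estimates is the sparse domination of Bernicot, Frey and Petermichl
\cite{BFP}, with the endpoint due to Frey and Nieraeth \cite{FN}. It
yields a precise dependence on the weight, which we do not pursue. It
again starts from off-diagonal gradient estimates, and it requires a
Cotlar type inequality, which is verified for Riesz transforms in
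\cite{BFP} under an additional Poincar\'e inequality.

We dispense with all three components, and we use no dyadic cubes, sparse
families or extrapolation. The idea is the following. If a vector field
$h$ vanishes outside a closed set $E$, then \eqref{eq:local} says that
$\Delta^{1/2}\T^*h=0$ outside $E$. The Poisson extension of $\T^*h$
therefore reflects to a harmonic function on $(M\setminus E)\times\RR$.
The mean value inequality and Fubini's theorem then show that the size of
$\T f$ on $E$ is controlled by the averages of $|f|$ over the balls that
meet $E$ (Proposition~\ref{prop}). Parts $(i)$ and $(ii)$ correspond to
two choices of $E$.

Several ingredients are borrowed. The passage to $\T^*$ comes from
\cite{BZ,AM4}. Sikora \cite{Si} combined the locality of $\nabla$ with
finite propagation speed to avoid gradient estimates in the unweighted
theory for $p\le2$. Locality in the form \eqref{eq:local} is also behind
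the recent unweighted weak type $(1,1)$ bounds obtained from an obstacle
problem, by Ouyang, Spector and Stockdale \cite{OSS} on $\RR^n$ and by
Chen, Jiang, Li and Li \cite{CJLL} on complete manifolds. Extension
followed by even reflection is how Caffarelli and Silvestre \cite{CS}
prove Harnack's inequality for fractional Laplacians. Dividing by a
weight before taking level sets is familiar from the mixed weak type
inequalities of Sawyer \cite{Sa} and of Cruz-Uribe, Martell and P\'erez
\cite{CMP}. No theorem from these papers is used in the proof. What we
believe to be new is the derivation of Proposition~\ref{prop} by
reflection, and the fact that this one inequality implies
Theorem~\ref{main}.

Section~\ref{sec:app} collects some consequences of the argument.
Section~\ref{sec:proof} contains the whole proof and can be read next.
Commutators are treated in Section~\ref{sec:comm}.

\section{Applications}\label{sec:app}

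\subsection{Exponents below two}
The proof uses $(R_q)$ for a single $q$, and $(R_2)$ always holds. Thus
we obtain, with no previous $L^p$ theory for $\T$, the strong type
$(p,p)$ for $1<p<2$ and $w\in A_p\cap RH_{(2/p)'}$, and the weak type
$(1,1)$ for $w\in A_1\cap RH_2$. The case $w=1$ is the theorem of Coulhon
and Duong \cite{CD}, which is one of the inputs of \cite{AM4}.

\subsection{Control by the maximal function}
Suppose that $(R_q)$ holds, $1<p<q$ and $w\in A_\infty\cap RH_{(q/p)'}$.
Estimate \eqref{eq:CF} below is the Coifman--Fefferman type inequality
$\|\T f\|_{L^p(w)}\le C\|\M f\|_{L^p(w)}$, where $\M$ is the
Hardy--Littlewood maximal operator. The $A_p$ condition serves only to
bound $\M$.

\subsection{Manifolds for which $q_+$ is known}
If the Ricci curvature is non-negative, then $q_+=\infty$ \cite{Ba}, and
every $A_p$ weight is admissible. On the connected sum of two copies of
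$\RR^n$, $n\ge2$, one has $q_+=n$ \cite{CD,CCH}, and the condition
becomes $w\in A_p\cap RH_{(n/p)'}$, $1\le p<n$. See
\cite[Section~2]{AM4} for these and further examples.

\subsection{Sublaplacians}
Let $\Delta=-\sum X_j^2$ be a left-invariant H\"ormander sublaplacian on
a connected non-compact Lie group of polynomial growth, and
$\nabla=(X_j)_j$. Then \eqref{D} and \eqref{G} hold for the control
distance \cite{VSC}, and $q_+=\infty$ \cite{Al}. Our proof covers this
case of \cite{AM4} too, with H\"ormander's hypoellipticity theorem in
place of elliptic regularity.

\section{Proof of the main result}\label{sec:proof}

Functions may be taken real-valued. For a doubling measure $\nu$, let
$\M_\nu$ be the uncentred maximal operator over open balls with respect
to $\nu$, and let $\M=\M_\mu$. The sets $\{\M_\nu g\le\lambda\}$ are
closed. We write $\lesssim$ for inequality up to a constant. Apart from
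elliptic regularity and the parabolic maximum principle, we use the
following textbook facts.
\begin{itemize}
\item[$(a)$] For $1<s<\infty$, $\M_\nu$ is bounded on $L^s(\nu)$, and
$\M$ is bounded on $L^s(u)$ if $u\in A_s$. If $u\in A_1$, then $\M$ maps
$L^1(u)$ to $L^{1,\infty}(u)$. See \cite{Ca,ST}.
\item[$(b)$] If $w\in A_\infty$, then $w\,d\mu$ is doubling. If moreover
$w\in RH_s$, $1\le s<\infty$, then $s_w>s$. See \cite[Chapter I]{ST}.
\item[$(c)$] Polynomial volume growth implies $e^{-t\Delta}1=1$
\cite[Chapter 11]{Gr}. Summing \eqref{G} over annuli gives
$$
\int_{d(x,y)\ge r}p_t(x,y)\,d\mu(y)\lesssim e^{-c'r^2/t},
\qquad |e^{-t\Delta}g|\lesssim\M g .
$$
By subordination $e^{-t\sqrt\Delta}$ is an average of heat operators, so
$|e^{-t\sqrt\Delta}g|\lesssim\M g$ as well.
\end{itemize}

For a non-empty closed set $E\subset M$, define
$$
\M^Ef(x)=\sup\big\{\av{f}_B:\ B\ni x,\ B\cap E\neq\emptyset\big\},
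$$
and put $\M^\emptyset f=0$. Both parts of the theorem follow from the
next statement, which is proved after them.

\begin{prop}\label{prop}
Let $1<s<\infty$ and $u\in A_s$. Suppose that
$\|\T f\|_{L^s(u)}\lesssim\|f\|_{L^s(u)}$ for $f\in L^\infty_c$. Then,
uniformly over closed sets $E\subset M$ and $f\in L_c^\infty$,
$$
\int_E|\T f|^s\,u\,d\mu\lesssim\int_M(\M^Ef)^s\,u\,d\mu .
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, $(i)$]
Since $p>r_w$, we have $w\in A_p$. By the definition of $q_+$, there is
$q>p\,(s_w)'$ for which $(R_q)$ holds. Then $q>p$ and $(q/p)'<s_w$, so
$w\in RH_{(q/p)'}$. Set
$$
v=w^{1/(q-p)},\qquad d\nu=v^q\,d\mu .
$$
Division by $v$ turns the norm we know and the norm we want into norms
for the same measure:
$$
\|g\|_{L^q(\mu)}=\|g/v\|_{L^q(\nu)},\qquad
\|g\|_{L^p(w)}=\|g/v\|_{L^p(\nu)}.
$$
The reverse H\"older condition and Jensen's inequality give
\begin{equation}\label{eq:RH}
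\av{v}_{q,B}\lesssim\av{v}_{q-p,B}\le\av{v}_{q-1,B}\le\av{v}_{q,B}.
\end{equation}
In particular $\nu(B)$ is comparable to $\mu(B)\av{w}_B^{q/(q-p)}$, so
$\nu$ is doubling by $(b)$.

Fix $f\in L_c^\infty$ and $\lambda>0$, and let
$$
\phi=\M_\nu\big((\M f)/v\big),\qquad
\phi_\lambda=\min(\phi,\lambda),\qquad E=\{\phi\le\lambda\}.
$$
On any ball $B$ we have $\M f\ge\av{f}_B$. Hence, by \eqref{eq:RH},
$$
\inf_B\phi\ \ge\ \frac1{\nu(B)}\int_B\M f\;v^{q-1}\,d\mu
\ \ge\ \av{f}_B\,\frac{\av{v^{q-1}}_B}{\av{v^q}_B}
\ \gtrsim\ \frac{\av{f}_B}{\av{v}_{q-1,B}} .
$$
If $B$ meets $E$, then $\inf_B\phi\le\phi_\lambda$ everywhere on $B$, and
so $\av{f}_B\lesssim\av{v\phi_\lambda}_{q-1,B}$. This means that
$$
(\M^Ef)^q\lesssim\big[\M\big((v\phi_\lambda)^{q-1}\big)\big]^{q'}.
$$
Proposition~\ref{prop} with $s=q$ and $u=1$, followed by the maximal
theorem on $L^{q'}(\mu)$, gives
$$
\int_E\big(|\T f|/v\big)^q\,d\nu=\int_E|\T f|^q\,d\mu
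\lesssim\int_M\phi_\lambda^q\,d\nu .
$$
Outside $E$ we have $\phi_\lambda=\lambda$. Therefore, by Chebyshev's
inequality,
$$
\nu\{|\T f|/v>\lambda\}
\le\nu(M\setminus E)+\lambda^{-q}\int_E\big(|\T f|/v\big)^q\,d\nu
\lesssim\lambda^{-q}\int_M\phi_\lambda^q\,d\nu .
$$
Multiply by $\lambda^{p-1}$ and integrate over $\lambda>0$. Since
$\int_0^\infty\lambda^{p-q-1}\phi_\lambda^q\,d\lambda
=\frac{q}{p(q-p)}\,\phi^p$, we obtain
\begin{equation}\label{eq:CF}
\|\T f\|_{L^p(w)}\lesssim\|\phi\|_{L^p(\nu)}
\lesssim\|(\M f)/v\|_{L^p(\nu)}=\|\M f\|_{L^p(w)} .
\end{equation}
As $w\in A_p$, $(a)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(ii)$]
Here $r_w=1$, and $s_w>(q_+)'$ by $(b)$, so we can choose
$p\in\W_w(1,q_+)$. By $(i)$, Proposition~\ref{prop} applies with $s=p$
and $u=w$. Take $E=\{\M f\le\lambda\}$, for which
$\M^Ef\le\min(\M f,\lambda)$. Chebyshev's inequality as above, and then
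$(a)$, give
\begin{align*}
w\{|\T f|>\lambda\}
&\lesssim\lambda^{-p}\int_M\min(\M f,\lambda)^p\,w\,d\mu\\
&=p\,\lambda^{-p}\int_0^\lambda t^{p-1}\,w\{\M f>t\}\,dt
\lesssim\lambda^{-1}\|f\|_{L^1(w)}.\qedhere
\end{align*}
\end{proof}

For Proposition~\ref{prop} we need the mean value inequality. It is
classical (see \cite{LS,LW,Gr}); for completeness we include a proof at
the end of the section.

\begin{lemma}\label{lem:mv}
On a complete manifold satisfying \eqref{D} and \eqref{G}, if $U$ is
harmonic near the closure of $B=B(z_0,r)$, then
$|U(z_0)|\lesssim\av{U}_B$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}]
We may assume $E\ne\emptyset$. Let $\Omega=M\setminus E$ and
$\delta(y)=d(y,E)$. Let $h$ be a bounded vector field with compact
support that vanishes on $\Omega$, and put $H=\T^*h\in L^2(\mu)$.

\smallskip
\emph{Step 1: reflection.} Set $U(\cdot,t)=e^{-|t|\sqrt\Delta}H$ for
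$t\in\RR$. Given $\zeta\in C_c^\infty(\Omega)$, consider the even
function
$$
a(t)=\int_MU(\cdot,t)\,\zeta\,d\mu
=\int_MH\,e^{-|t|\sqrt\Delta}\zeta\,d\mu .
$$
It is $C^2$ on $[0,\infty)$, with
$a''(t)=\int_MU(\cdot,t)\,\Delta\zeta\,d\mu$. By \eqref{eq:local},
$$
a'(0^+)=-\int_M\T^*h\;\Delta^{1/2}\zeta\,d\mu
=-\int_Mh\cdot\nabla\zeta\,d\mu=0 .
$$
So $a$ is $C^2$ on $\RR$, and the formula for $a''$ holds on all of
$\RR$. Products $\zeta(x)\eta(t)$ span a dense subspace of
$C_c^\infty(\Omega\times\RR)$, hence $\partial_t^2U=\Delta U$ on
$\Omega\times\RR$ in the sense of distributions. By elliptic regularity,
$U$ agrees there a.e.\ with a smooth harmonic function. The restriction
of this function to $t=0$ equals $H$ a.e.\ on $\Omega$, because
$t\mapsto U(\cdot,t)$ is continuous in $L^2(\mu)$.

The manifold $M\times\RR$ satisfies \eqref{D} and \eqref{G}: its ball of
centre $(y,t)$ and radius $r$ has volume comparable to $r\mu(B(y,r))$,
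and its heat kernel is the product of those of $M$ and $\RR$. Apply
Lemma~\ref{lem:mv} to the ball of centre $(y,0)$ and radius
$\delta(y)/2$. Since $|U(x,t)|\lesssim\M H(x)$ by $(c)$, we get
\begin{equation}\label{eq:sub}
|H(y)|\lesssim\av{\M H}_{B(y,\delta(y)/2)}
\qquad\text{for a.e. }y\in\Omega .
\end{equation}

\smallskip
\emph{Step 2: Fubini.} For $x\in\Omega$ let $B_x=B(x,2\delta(x))$, a ball
that meets $E$. If $y\in\Omega$ and $d(x,y)<\delta(y)/2$, then
$\delta(y)/2<\delta(x)<3\delta(y)/2$. Thus $x\in\Omega$ and
$y\in B_x\subset B(y,4\delta(y))$, and
$\mu(B_x)\lesssim\mu(B(y,\delta(y)/2))$ by \eqref{D}. Multiplying
\eqref{eq:sub} by $|f(y)|$, integrating, and exchanging the integrals, we
find
$$
\int_\Omega|f|\,|H|\,d\mu
\lesssim\int_\Omega\av{f}_{B_x}\,\M H(x)\,d\mu(x)
\le\int_\Omega\M^Ef\;\M H\,d\mu .
$$
Almost everywhere on $E$ we have $|f|\le\M f=\M^Ef$ and $|H|\le\M H$.
Therefore
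\begin{equation}\label{eq:bil}
\Big|\int_M\T f\cdot h\,d\mu\Big|=\Big|\int_MfH\,d\mu\Big|
\lesssim\int_M\M^Ef\;\M H\,d\mu .
\end{equation}

\smallskip
\emph{Step 3: duality.} The weight $\sigma=u^{1-s'}$ is in $A_{s'}$. By
$(a)$ and the dual form of the hypothesis,
$$
\|\M H\|_{L^{s'}(\sigma)}\lesssim\|\T^*h\|_{L^{s'}(\sigma)}
\lesssim\|h\|_{L^{s'}(\sigma)}.
$$
By H\"older's inequality, \eqref{eq:bil} is then at most a constant times
$\|\M^Ef\|_{L^s(u)}\|h\|_{L^{s'}(\sigma)}$. Take the supremum over all
$h$ as above with $\|h\|_{L^{s'}(\sigma)}\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mv}]
We combine the maximum principle with a standard point selection. Assume
$U(z_0)\ne0$, put $\theta(x)=r-d(x,z_0)$, and let $z$ be a point where
$\theta^D|U|$ attains its maximum over $\overline B$. We may suppose
$U(z)>0$. Let $\rho=\theta(z)/4>0$ and $K=\overline{B(z,2\rho)}\subset B$.
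On $K$ we have $\theta\ge\theta(z)/2$, hence $|U|\le S:=2^DU(z)$.

Let $\varepsilon=2^{-D}/6$. By $(c)$ there is $\kappa\in(0,1)$, depending
only on the constants in \eqref{D} and \eqref{G}, such that
$$
\int_{d(x,y)\ge\rho/2}p_t(x,y)\,d\mu(y)\le\varepsilon
\qquad\text{for all $x$ and }0<t\le\tau:=\kappa\rho^2 .
$$
Choose a continuous $\chi$ with
$\mathbf 1_{B(z,\rho/2)}\le\chi\le\mathbf 1_{B(z,\rho)}$. The harmonic
function $W=S-U$ satisfies $0\le W\le2S$ on $K$. The function
$e^{-t\Delta}(\chi W)-W$ is continuous on $K\times[0,\tau]$ and solves
the heat equation in the interior. It is non-positive at $t=0$ and at
most $2S\varepsilon$ on $\partial K\times[0,\tau]$. By the maximum
principle it is at most $2S\varepsilon$ at $(z,\tau)$. Also
$e^{-\tau\Delta}\chi(z)\ge1-\varepsilon$, because $e^{-\tau\Delta}1=1$.
Consequently
$$
S(1-\varepsilon)-e^{-\tau\Delta}(\chi U)(z)
\le e^{-\tau\Delta}(\chi W)(z)\le S-U(z)+2S\varepsilon .
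$$
Since $3S\varepsilon=U(z)/2$, it follows from this, \eqref{G}, \eqref{D}
and $B\subset B(z,2r)$ that
$$
U(z)\le2\,e^{-\tau\Delta}(\chi U)(z)
\lesssim\frac1{\mu(B(z,\sqrt\tau))}\int_B|U|\,d\mu
\lesssim\Big(\frac r\rho\Big)^D\av{U}_B .
$$
By the choice of $z$,
$r^D|U(z_0)|\le(4\rho)^DU(z)\lesssim r^D\av{U}_B$.
\end{proof}

\section{Commutators}\label{sec:comm}

For $b\in\BMO(M,\mu)$, let $\T_b^0=\T$ and
$\T_b^kf=b\,\T_b^{k-1}f-\T_b^{k-1}(bf)$. The commutator estimates of
\cite{AM4} follow from Theorem~\ref{main} by the Cauchy integral method
of Coifman, Rochberg and Weiss \cite{CRW}; see \cite{BMMST} for a general
account. We recall the argument.

\begin{theor}[{\cite[Theorem 4.1]{AM4}}]
For $w$ and $p$ as in Theorem~\ref{main}, $(i)$, and $k\ge1$,
$$
\|\T_b^kf\|_{L^p(w)}\lesssim\|b\|_{\BMO}^k\|f\|_{L^p(w)},
\qquad f\in L_c^\infty .
$$
\end{theor}

\begin{proof}
Let $\|b\|_{\BMO}\le1$, and suppose first that $b$ is bounded. Take $q$
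as in the proof of $(i)$ and $s=(q/p)'$. The constant obtained there
depends on the weight only through bounds for its $A_p$ and $RH_s$
constants. These amount to a bound for the $A_{s(p-1)+1}$ constant of its
$s$-th power \cite{JN}. By the John--Nirenberg and reverse H\"older
inequalities, there is $\gamma>0$, independent of $b$, such that the
weights $w^se^{sp\,{\rm Re}(zb)}$ lie uniformly in $A_{s(p-1)+1}$ for
complex $|z|\le\gamma$. So $F(z)=e^{zb}\,\T(e^{-zb}f)$ satisfies
$\|F(z)\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$ for these $z$. The function $F$
is entire with values in $L^2$, and $F^{(k)}(0)=\T_b^kf$. Cauchy's
formula gives the estimate.

A general $b$ is the limit, in every $L^m_{\rm loc}$ with $m<\infty$, of
truncations $b_n$ with uniformly bounded $\BMO$ norms. Then
$\T_{b_n}^kf\to\T_b^kf$ in $L^1_{\rm loc}$, and Fatou's lemma applies
along a subsequence.
\end{proof}

\end{document}
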